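# Elasticity, Facilitation and a $T^{-2}$ Law for Dynamic Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast dynamic heterogeneity grows in thermal elastoplastic models of glass-forming liquids. Within the kinetic theory of these models, we obtain the low-temperature four-point structure factor as an explicit function of time and wave vector, for Gaussian and for Lévy stress kicks. The peak susceptibility grows as $\chi_4\propto T^{-2}\propto(\ln\tau_\alpha)^2$ for every Lévy index. This differs from both the conjectured $T^{-1}$ law and the mean-field estimate $T^{-3/2}$ of avalanche scaling theory. For the lattice model itself, in any dimension, we derive exact inequalities showing that barrier reduction by facilitation forces fluctuations of order at least $T^{-2}$. In terms of the exponents of $\chi_4$ and of the Stokes–Einstein violation, they give $\gamma+h\ge2$. Published two-dimensional data are compatible with equality.

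---

As a liquid is cooled toward its glass transition, fast and slow regions of increasing size come to coexist [1]. This dynamic heterogeneity (DH) is measured by the four-point susceptibility $\chi_4$. How its peak grows with the relaxation time $\tau_\alpha$ is one of the few quantitative tests of theories of glassy dynamics.

One candidate cause of DH is facilitation by elasticity: a local rearrangement changes the stress around it, and with it the barriers to further rearrangements [2]. Ozawa and Biroli [3] encoded this mechanism in a thermal elastoplastic model, called EPM-Q. They showed that elasticity lowers the activation energy, and computed that energy from a kinetic theory. They also observed a growing $\chi_4$ and conjectured $\chi_4\sim1/T$, leaving a derivation open.

Here we derive $\chi_4$ from the kinetic theory and find that it grows as $T^{-2}$, with an explicit amplitude and scaling function. We also show that the same power appears as a lower bound in finite dimensions.

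Two lines of work have followed Ref. [3]. The first describes DH through thermal avalanches [4–8]. Tahaei *et al.* [4] measured $\chi_4\sim T^{-\gamma}$ with $\gamma=1.7$–$1.8$ in two dimensions. A smaller value, about $0.8$, has been reported for a parallel-update variant [6]. Reference [4] related $\gamma$ to the spacing between the lowest barriers, which gives $\gamma=3/2$ in mean field, and warned that the argument might fail in high dimensions. For pinned interfaces, de Geus *et al.* [5] argued that the correlated size is set instead by fluctuations of the threshold barrier. Our solution supports the latter picture.

The second line builds on the kinetic equations of plastic flow [9]. Baron and Biroli [10] obtained a length $\xi\sim T^{-1/2}$ from the static response of these equations, and suggested that broadly distributed kicks might alter the exponent. Their equations are deterministic, so they do not give $\chi_4$.

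We consider the EPM-Q in continuous time, on a periodic lattice of $N$ sites in $d$ dimensions. Site $i$ carries a stress $\sigma_i$ and yields at the rate

$$\nu(\sigma_i)=e^{-\Delta E(\sigma_i)/T},\qquad \Delta E(\sigma)=(\sigma_c-|\sigma|)_+^a,\qquad a>1.$$

Its stress then becomes $\sigma'=x\,{\rm sgn}\,\sigma_i$, with $x$ drawn from a density $y$. In Ref. [3], $a=3/2$ and $\sigma_c-x$ is exponential with mean $z_0$. A site at separation $\mathbf r$ receives the kick $G^\psi_{\mathbf r}(\sigma_i-\sigma')$, where the orientation $\psi$ of the kernel is drawn afresh at each event.

All averages refer to the steady state. We use the following observables:

- $\Gamma$ is the yield rate per site.
- $F$ is the long-time ratio of the variance to the mean of the total number of events.
- $\pi(t)$ is the fraction of sites that do not yield during a window of length $t$. It defines $\chi_4(t)=N\,{\rm Var}\,\pi(t)$, and $\tau_\alpha$ through $\langle\pi(\tau_\alpha)\rangle=1/2$.
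- $\tau_{\rm het}$ is the lifetime of DH: the normalized autocorrelation of $\pi(\tau_\alpha)$, integrated over all positive and negative shifts of the window.

We also define

$$X=\chi_4(\tau_\alpha)\,\Gamma\tau_{\rm het}/\kappa^2,\qquad \kappa=\big|t\,\partial_t\langle\pi\rangle\big|_{t=\tau_\alpha}.$$

The number $\kappa$ depends only on the shape of the relaxation curve.

We begin with the lattice model. Let $y$ depend on a parameter $\lambda$, with Fisher information $I=\int y\,(\partial_\lambda\ln y)^2dx$. For example, $I=1$ for $\lambda=\ln z_0$. For any kernel, dimension, size and temperature (Appendix A),

$$F\ge1+\frac{(\partial_\lambda\ln\Gamma)^2}{I},\qquad X\ge1+\frac{(\partial_\lambda\ln\tau_\alpha)^2}{I}. \tag{1}$$

These are applications of the fluctuation–response inequality [11]. They are analogous to the bound on $\chi_4$ by a temperature derivative [12] and to the bound of Chayes *et al.* [13]. They need neither a conserved energy nor detailed balance, which the EPM-Q lacks.

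To show that the derivatives in Eq. (1) are large, suppose that $G^\psi_{\mathbf r}$ has zero average over $\psi$ for $\mathbf r\neq0$, and that $g=\sum_{\mathbf r\ne0}\langle(G^\psi_{\mathbf r})^2\rangle_\psi<1$. The randomly oriented Eshelby kernel $\cos[4(\theta-\psi)]/(\pi r^2)$ satisfies both conditions, with $g<0.31$. A sum rule then gives an Arrhenius bound for every $N$ (Appendix B):

$$\Gamma\le\exp\left[-\frac1T\,\Delta E\Big(\frac{1+g}{1-g}\,m\Big)\right],\qquad m^2=\int x^2y(x)\,dx. \tag{2}$$

Suppose further that facilitation lowers the barrier by some $B>0$, in the sense that

$$2\tau_\alpha\le e^{[\Delta E(0)-B]/T}. \tag{3}$$

This is the effect seen in the simulations of Ref. [3], and we take it as a hypothesis. Now narrow the distribution of new stresses along the family $y_\lambda\propto y\,e^{-\lambda x^2}$. By Eq. (2), at least half of the reduction is lost at a finite value $\lambda=\Lambda$. Integrating Eq. (1) along the family gives

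$$\overline F,\ \overline X\ \ge\ 1+\Big(\frac{B}{2\mathcal LT}\Big)^2. \tag{4}$$

The bar is the average over $[0,\Lambda]$ with weight $\sqrt I\,d\lambda/\mathcal L$, where $\mathcal L=\int_0^\Lambda\sqrt I\,d\lambda$. Neither $\Lambda$ nor $\mathcal L$ depends on $T$ or $N$. Facilitation is essential here: without interactions, $F$ grows only as $1/T$.

In the scaling picture of Ref. [4], $\chi_4\sim T^{-\gamma}$ and the Stokes–Einstein product grows as $\Gamma\tau_\alpha\sim T^{-h}$. If these laws hold uniformly along the family, with $\tau_{\rm het}\sim\tau_\alpha$ and $\kappa$ of order one, Eq. (4) requires

$$\gamma+h\ge2. \tag{5}$$

The value $\gamma=1$ would thus need $h\ge1$. The avalanche exponents tabulated in Ref. [4] give $h\approx0.26$ for the scalar model and $h\approx0.28$ for the tensorial one. With the measured $\gamma=1.8\pm0.1$ and $1.7\pm0.1$, the sums are about $2.1$ and $2.0$.

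We now turn to the kinetic theory, where $\chi_4$ can be calculated. To define its fluctuations, we place $M\gg1$ sites in each cell of a lattice. An event in cell $\mathbf r'$ gives each site of cell $\mathbf r$ an independent kick with characteristic function $\exp(-\alpha|\vartheta|^\mu p_{\mathbf r-\mathbf r'}/M)$, where $0<\mu\le2$. The weights $p_{\mathbf r}$ form an even probability distribution with Fourier transform $\hat p(\mathbf q)\ge0$. We take $y$ even, compactly supported and of bounded variation.

For $M\to\infty$, the uniform stress distribution obeys

$$\partial_tP=-\alpha\Gamma(-\partial_\sigma^2)^{\mu/2}P-\nu P+\Gamma y. \tag{6}$$

The case $\mu=2$ is the equation of Ref. [3]. The case $\mu=1$ describes the broad kicks produced by the Eshelby kernel [14].

At low $T$, yielding acts as a pair of absorbing walls at $\pm\bar\sigma$. Measure time by $s=\Gamma t$, the number of events per site. A stress drawn from $y$ leaves the interval $(-w,w)$ after a mean time

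$$\bar\ell(w)=\frac1{\alpha\,\mu!}\int y(\sigma)\,(w^2-\sigma^2)_+^{\mu/2}\,d\sigma, \tag{7}$$

where $\mu!$ is Euler's gamma function at $1+\mu$. Each site yields once per unit of $s$ on average, so the walls sit at $\bar\ell(\bar\sigma)=1$. We work in the glassy regime $\bar\sigma<\sigma_c$. The small parameter is

$$\varepsilon=T\,\frac{\bar\ell'(\bar\sigma)}{|\Delta E'(\bar\sigma)|}. \tag{8}$$

Two exit times from $(-\bar\sigma,\bar\sigma)$ enter the answer. The first, $\ell$, is for a starting point drawn from $y$. We write $S(s)={\rm Prob}(\ell>s)$ and $\hat f(\omega)=\langle e^{-i\omega\ell}\rangle$. The second is for a starting point drawn from the density $\rho(\sigma)\propto(\bar\sigma^2-\sigma^2)^{\mu/2-1}$, and has the transform $\hat f_\rho(\omega)$.

Let $S_4(\mathbf q,t)=M\sum_{\mathbf r}e^{i\mathbf q\cdot\mathbf r}\,{\rm Cov}[\pi_{\mathbf 0}(t),\pi_{\mathbf r}(t)]$, where $\pi_{\mathbf r}$ is the persistence of a cell, so that $\chi_4(t)=S_4(0,t)$. We take $M\to\infty$, and then $T\to0$ at fixed $s=\Gamma t$ and $Q=[1-\hat p(\mathbf q)]/\varepsilon$. Our main result is (Appendices C and D)

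$$\boxed{\ \varepsilon^2S_4(\mathbf q,t)\ \longrightarrow\ S(s)^2\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{4\sin^2(\omega s/2)}{\omega^2}\,\frac{1-|\hat f|^2}{\big|i\omega\hat f_\rho+Q(1-\hat f)\big|^2}\ } \tag{9}$$

The limit is finite and positive for $s>0$, and the convergence is uniform in $s$. Hence, for every $\mu$,

$$\chi_4^{\rm peak}\propto T^{-2}\propto(\ln\tau_\alpha)^2,\qquad F\simeq\frac{{\rm Var}\,\ell}{\varepsilon^2}. \tag{10}$$

The product $\Gamma\tau_\alpha$ tends to a constant. So $\gamma=2$ and $h=0$, and Eq. (5) is an equality.

The mechanism is simple. Counted in events per site, the average lifetime must equal one. Over $n$ lifetimes, chance shifts it by an amount of order $n^{-1/2}$, and the walls must move by a similar amount to compensate. This changes $\ln\Gamma$ by about $n^{-1/2}/T$. The relaxation rate therefore becomes self-averaging only for $n\gg T^{-2}$.

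This also explains the difference from Ref. [4]. The density vanishes at the walls with exponent $\mu/2$ [14], so the spacing of the lowest barriers suggests $\gamma=1+\mu/2$. For $\mu<2$, that spacing is much smaller than the wandering of the walls. The two arguments agree only for Gaussian kicks.

Equation (9) gives the spatial structure as well. If $1-\hat p\simeq cq^2$, then $Q=(q\xi)^2$ with $\xi=\sqrt{c/\varepsilon}$. The law $\xi\sim T^{-1/2}$ of Ref. [10] thus governs four-point correlations too, and broad kicks leave it unchanged in this model. The scaling function decays as $(q\xi)^{-4}$, and $\chi_4\propto\xi^4$ rather than $\xi^d$. Since a correlated region holds only about $M\xi^d$ sites, this suggests an upper critical dimension of four.

In summary, the kinetic theory of elasticity-induced facilitation predicts $\chi_4\propto(\ln\tau_\alpha)^2$. Equation (9) is exact at leading order in the system-size expansion; we do not estimate the higher orders in $1/M$. The lattice results involve no mean-field approximation, but they do not determine $\gamma$ in two or three dimensions. Equation (4) assumes barrier reduction, is averaged over a family of models, and bounds $\chi_4$ only in combination with $\Gamma\tau_{\rm het}$.

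Whether Eq. (5) is an equality in low dimensions remains open. Measuring $F$ in simulations would be a direct test, because it requires no definition of an avalanche.

## Appendix A: Fluctuations and response on the lattice

We assume that at fixed $N$ and $T>0$ the dynamics mixes exponentially fast, locally uniformly in the parameters. Long-time variances are then integrals of stationary correlations, and long-time responses are derivatives of stationary averages. No bound on the mixing time is used.

Observe a stationary trajectory for a time $\mathcal T$, and let $K$ be its number of events. Consider two perturbations: multiplying all rates by a common factor, and changing $\lambda$. The derivatives of the log-probability of the trajectory are

$$Z_1=K-\int_0^{\mathcal T}\sum_i\nu(\sigma_i)\,dt,\qquad Z_2=\sum_{\rm events}\partial_\lambda\ln y(x).$$

Both are martingales. Each $x$ is independent of the past, and $\partial_\lambda\ln y$ has mean zero. Therefore

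$$\langle Z_1^2\rangle=N\Gamma\mathcal T,\qquad\langle Z_2^2\rangle=IN\Gamma\mathcal T,\qquad\langle Z_1Z_2\rangle=0.$$

The responses of an observable $O$ are $\langle OZ_1\rangle$ and $\langle OZ_2\rangle$. Bessel's inequality gives

$${\rm Var}\,O\ \ge\ \frac{\langle OZ_1\rangle^2+\langle OZ_2\rangle^2/I}{N\Gamma\mathcal T}. \tag{A1}$$

For $O=K$, the responses grow as $N\Gamma\mathcal T$ and $N\mathcal T\partial_\lambda\Gamma$. This gives the first inequality in Eq. (1).

Next, let $O$ be the integral of $\pi(t)$ over all positions of the window in $[0,\mathcal T]$, with $t$ fixed at the unperturbed $\tau_\alpha$. Its variance grows as $\mathcal T\chi_4\tau_{\rm het}/N$. Its responses grow as $\mathcal T\,t\partial_t\langle\pi\rangle$ and $\mathcal T\partial_\lambda\langle\pi\rangle$. Differentiating $\langle\pi(\tau_\alpha)\rangle=1/2$ gives $|\partial_\lambda\langle\pi\rangle|=\kappa|\partial_\lambda\ln\tau_\alpha|$. The second inequality follows.

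## Appendix B: Relaxation time and facilitation

Let $V=\sum_i\sigma_i^2$. The kicks have zero mean over $\psi$, so an event $\sigma\to\sigma'$ changes $V$ on average by

$$\sigma'^2-\sigma^2+g(\sigma-\sigma')^2.$$

Since $g<1$ and $\nu(0)\le\nu\le1$, the drift of $V$ is at most $C-cV$ for some $c>0$. So $\langle V\rangle$ is finite and the mean drift vanishes.

Write $\langle\cdot\rangle_e$ for the average over events, in which $\sigma$ has the law $\nu P/\Gamma$. Set $Y^2=\langle\sigma^2\rangle_e$. Then

$$Y^2-m^2=g\big\langle(\sigma-\sigma')^2\big\rangle_e\le g(Y+m)^2,$$

so $Y\le m(1+g)/(1-g)$. The barrier is a convex, nonincreasing function of $|\sigma|$. By Jensen's inequality,

$$\frac1\Gamma=\big\langle e^{\Delta E(\sigma)/T}\big\rangle_e\ge e^{\Delta E(\langle|\sigma|\rangle_e)/T}\ge e^{\Delta E(Y)/T}.$$

This proves Eq. (2).

In the EPM-Q, $y$ is positive near $x=0$. So $m\to0$ as $\lambda\to\infty$ along the family $y_\lambda$, and $I={\rm Var}_\lambda(x^2)$ is finite and continuous. Choose $\Lambda$ such that the barrier in Eq. (2) is at least $\Delta E(0)-B/2$, using an $N$-independent upper bound for $g$.

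The inequality $1-\langle\pi(t)\rangle\le\Gamma t$ gives $1/\Gamma\le2\tau_\alpha$. Hence

$$\frac1\Gamma\le2\tau_\alpha\le e^{[\Delta E(0)-B]/T}\quad(\lambda=0),\qquad 2\tau_\alpha\ge\frac1\Gamma\ge e^{[\Delta E(0)-B/2]/T}\quad(\lambda=\Lambda).$$

Both $\ln\tau_\alpha$ and $-\ln\Gamma$ therefore increase by at least $B/2T$ along the family. By Eq. (1) and the Cauchy–Schwarz inequality,

$$\frac B{2T}\le\int_0^\Lambda\sqrt{X-1}\,\sqrt I\,d\lambda\le\mathcal L\sqrt{\overline X-1}.$$

The same holds for $F$, which proves Eq. (4).

Without interactions, each site is a renewal process, and $F=2\int y\nu^{-2}/(\int y\nu^{-1})^2-1$. Both integrals are dominated by $|x|\lesssim T$, so $F\propto1/T$.

## Appendix C: Kinetic theory with fluctuations

We use the time $s=\Gamma t$ and define

$$A=\alpha(-\partial_\sigma^2)^{\mu/2},\qquad k=\nu/\Gamma,\qquad H=A+k.$$

The semigroup $e^{-sH}$ describes a symmetric stable process killed at rate $k$. The steady state of Eq. (6) is $P=H^{-1}y$, and it satisfies $\int kP=1$. Its mass is the mean lifetime, which increases continuously and strictly from $0$ to $\infty$ with $\Gamma$. So $\int P=1$ fixes $\Gamma$ uniquely.

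Define the survival probabilities

$$S(s)=\int e^{-sH}y\,d\sigma,\qquad R(s)=\int e^{-sH}(kP)\,d\sigma,$$

and the lifetime densities $f=-S'$ and $f_*=-R'$. In this appendix they are taken at finite $T$. A hat denotes $\int_0^\infty ds\,e^{-i\omega s}$, so that $i\omega\hat S=1-\hat f$ and $i\omega\hat R=1-\hat f_*$.

### Yield rate

We apply the system-size expansion [15] at fixed $T$. Let $1+\phi_{\mathbf r}$ be the actual event rate per site in cell $\mathbf r$, including its shot noise. The kick intensity is $1+n_{\mathbf r}$, with $n_{\mathbf r}=\sum_{\mathbf r'}p_{\mathbf r-\mathbf r'}\phi_{\mathbf r'}$. Up to terms of order $1/M$, the empirical stress density obeys

$$\partial_sP_{\mathbf r}=-(1+n_{\mathbf r})AP_{\mathbf r}-kP_{\mathbf r}+(1+\phi_{\mathbf r})y+\zeta_{\mathbf r}. \tag{C1}$$

The noise $\zeta_{\mathbf r}$ is of order $M^{-1/2}$. It collects the deviations of the kicks, of the new stresses and of the removals from their conditional means. These three martingale terms are uncorrelated with each other and between cells.

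At leading order, their covariances are evaluated in the steady state. They are then those of a reference population of independent particles, injected with law $y$ at regular intervals $1/M$ and evolving under $e^{-sH}$.

Linearizing Eq. (C1) and using $-AP=kP-y$, we find

$$\partial_s\delta P=-H\delta P+n\,kP+(\phi-n)y+\zeta.$$

The number of sites in a cell is fixed, so $\int\delta P\,d\sigma=0$. This means

$$\int_0^\infty\big[R(v)\,n(s-v)+S(v)\,(\phi-n)(s-v)\big]dv+\eta(s)=0, \tag{C2}$$

where $M\eta$ is the fluctuation of the size of the reference population.

Each reference particle contributes the indicator function of its life. The Fourier transform of this indicator has variance $(1-|\hat f|^2)/\omega^2$. The particles are independent, so $\eta$ has the spectrum $(1-|\hat f|^2)/(M\omega^2)$. Solving Eq. (C2), the spectrum of $\phi$ is $\Sigma/M$, with

$$\Sigma(\mathbf q,\omega)=\frac{1-|\hat f|^2}{\omega^2\,\big|\hat p\hat R+(1-\hat p)\hat S\big|^2}=\frac{1-|\hat f|^2}{\big|1-\hat p\hat f_*-(1-\hat p)\hat f\big|^2}. \tag{C3}$$

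Because $0\le\hat p\le1$, the function $\hat p\hat R+(1-\hat p)\hat S$ has no zero for ${\rm Im}\,\omega\le0$. The steady state is thus linearly stable. At $\mathbf q=0$ and $\omega=0$,

$$F={\rm Var}\,\ell\,/\hat R(0)^2. \tag{C4}$$

As a check, a stress-independent rate gives $f_*=f=e^{-s}$ and the Poisson value $\Sigma=1$.

### Persistence

Let $P^+$ be the density of the sites that have yielded since time zero, so that $\pi=1-\int P^+$. It obeys Eq. (C1) with its own noise and with $P^+=0$ initially. Its mean is $P^+_s=\int_0^se^{-vH}y\,dv\le P$. In particular, $\langle\pi\rangle=\int_s^\infty S(v)\,dv$.

We linearize, using $-AP_s^+=e^{-sH}y+kP_s^+-y$, and integrate over $\sigma$:

$$-\delta\pi=S(s)\int_0^sn\,dv+\int_0^sR^+(s,v)\,n(v)\,dv+\int_0^sS(s-v)(\phi-n)(v)\,dv+\eta^+. \tag{C5}$$

Here $R^+(s,v)=\int e^{-(s-v)H}(kP_v^+)\,d\sigma$ lies between $0$ and $R(s-v)$. The term $\eta^+$ comes from the reference particles injected after time zero, so $M\,{\rm Var}\,\eta^+=\int_0^sS(1-S)\,dv\le1$.

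## Appendix D: Low $T$ solution

The main task is to show that

$$R/\varepsilon\to f_\rho\quad\text{in }L^1(0,\infty), \tag{D1}$$

where $f_\rho$ is the exit-time density for a start from $\rho$. Below, $c$ and $C$ are positive constants independent of $T$.

We use two classical results for the stable process in $(-w,w)$ [16]. The mean exit time from $\sigma$ is $(w^2-\sigma^2)^{\mu/2}/(\alpha\,\mu!)$. The Green function is

$$\mathcal G_w(\sigma,\sigma')=\frac{C_\mu}\alpha|\sigma-\sigma'|^{\mu-1}\int_0^Z\frac{t^{\mu/2-1}}{\sqrt{1+t}}\,dt,\qquad Z=\frac{(w^2-\sigma^2)(w^2-\sigma'^2)}{w^2(\sigma-\sigma')^2}, \tag{D2}$$

where $C_\mu$ depends only on $\mu$. Both formulas are elementary for $\mu=2$.

### Absorbing walls

Suppose that $\Gamma=\nu(w_T)$ with $w_T\to w\in(0,\sigma_c)$. For each small $\delta>0$,

$$k\le e^{-c/T}\ \ \text{for }|\sigma|\le w-\delta,\qquad k\ge e^{c/T}\ \ \text{for }|\sigma|\ge w+\delta. \tag{D3}$$

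Use the same stable path and the same exponential killing threshold at all $T$. In the limit, the lifetime lies between the exit times for the half-widths $w-2\delta$ and $w+2\delta$. Both tend to the exit time from $(-w,w)$ as $\delta\to0$, because a stable path started at a wall passes beyond it immediately. The argument also applies to starting points that converge as $T\to0$.

From any starting point, the path has probability at least $c$ of staying beyond $\pm\sigma_c$ throughout $[1/2,1]$. Lifetimes therefore have uniform exponential tails. It follows that the mean lifetime $u=H^{-1}1$ is uniformly bounded. Also, $H^{-1}\varphi\to\mathcal G_w\varphi$ pointwise and boundedly for every bounded continuous $\varphi$.

In particular, $\int P\to\bar\ell(w)$. Since $\int P$ is monotonic in $\Gamma$, the normalized solution has $w_T\to\bar\sigma$. Thus $-T\ln\Gamma\to\Delta E(\bar\sigma)$, as found in Ref. [3] for $\mu=2$. The quantities $S$, $\hat f$ and ${\rm Var}\,\ell$ converge to those of the main text.

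### Motion of the walls

We need the limit of $P_1=H^{-1}(kP)$, which equals $\partial P/\partial\ln\Gamma$. A virial identity gives it without solving the boundary layer.

Let $D=\sigma\partial_\sigma$. Scale invariance gives $AD=DA+\mu A$. Also $Dk=bk/T$, where $b(\sigma)=-\sigma\Delta E'(\sigma)$ is nonnegative, bounded and continuous. Applying $D$ to $HP=y$ yields

$$H^{-1}\big[(b/T+\mu)\,kP\big]=H^{-1}Dy+\mu P-DP. \tag{D4}$$

Since $Dy$ is a finite measure, the right-hand side converges as a distribution to

$$\mathcal G_wDy+\mu P_w-DP_w,\qquad P_w=\mathcal G_wy,\qquad w=\bar\sigma.$$

This equals $w\,\partial_wP_w$, by the scaling relation $P_w(\sigma)=w^\mu[\mathcal G_1y(w\,\cdot)](\sigma/w)$. The total mass in Eq. (D4) is $\int u\,Dy+\mu+1$, and it likewise tends to $w\bar\ell'(w)$.

To evaluate $\partial_wP_w$, note that $1+Z=(w^2-\sigma\sigma')^2/[w^2(\sigma-\sigma')^2]$. Differentiating Eq. (D2) gives

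$$\partial_w\mathcal G_w=\frac{2C_\mu}{\alpha w^\mu}\,(w^2+\sigma\sigma')\big[(w^2-\sigma^2)(w^2-\sigma'^2)\big]^{\mu/2-1}.$$

There is no boundary term, since $\mathcal G_w$ vanishes at the walls. The term $\sigma\sigma'$ drops out because $y$ is even. Hence $\partial_wP_w=\bar\ell'(w)\rho$. The left-hand side of Eq. (D4) is positive and its mass converges, so it converges weakly to $\bar\sigma\bar\ell'(\bar\sigma)\rho$.

We now replace $b$ by its value at the walls. The error satisfies

$$\big\|H^{-1}[(b-b(\bar\sigma))kP]\big\|_1\le\int|b-b(\bar\sigma)|\,kPu\,d\sigma,$$

and we split this integral into three regimes.

*Regime I:* $|\sigma|<\bar\sigma-\delta$. Here $k$ is exponentially small and $\int P=1$. The contribution is $O(e^{-c/T})$.

*Regime II:* $\big||\sigma|-\bar\sigma\big|\le\delta$. Here $b\ge b(\bar\sigma)/2$ for small $\delta$. The bounded mass in Eq. (D4) then gives $\int_{\rm II}kPu\le CT$. The contribution is $O(\delta T)$.

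*Regime III:* $|\sigma|>\bar\sigma+\delta$. The path moves by $\delta/2$ within a time $v$ with probability at most $C_\delta v$. Otherwise it is killed at a rate of at least $e^{c/T}$. Taking $v=e^{-c/2T}$ shows that $u=O(e^{-c/2T})$. Since $\int kP=1$, the contribution is of the same order.

Letting $T\to0$ and then $\delta\to0$, the error is $o(T)$. The same estimates give $\|P_1\|_1=O(T)$, so the term $\mu kP$ in Eq. (D4) is negligible. With $b(\bar\sigma)=\bar\sigma|\Delta E'(\bar\sigma)|$, we conclude that $P_1/\varepsilon\to\rho$ weakly.

Together with the convergence of lifetimes, this gives for all $s\ge0$

$$\frac1\varepsilon\int_s^\infty R\,dv=\int e^{-sH}\frac{P_1}\varepsilon\,d\sigma\ \longrightarrow\ \int_s^\infty f_\rho\,dv.$$

Since $R$ is monotonic, $R/\varepsilon\to f_\rho$ almost everywhere. The total integrals converge too, so Scheffé's lemma gives Eq. (D1).

### A bound at all frequencies

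To take the limit inside the frequency integral, we show that

$$\Sigma(\mathbf q,\omega)\le C/\varepsilon^2\quad\text{for all }\omega,\text{ when }\hat p\ge1/2. \tag{D5}$$

By Eq. (D1) and the uniform tails, there is an $\omega_0>0$ such that ${\rm Re}\,\hat R\ge\varepsilon/2$ and ${\rm Re}\,\hat S\ge0$ for $|\omega|\le\omega_0$ and small $T$. Also $1-|\hat f|^2\le\omega^2\,{\rm Var}\,\ell$. The first form of Eq. (C3) then gives Eq. (D5) in this range.

For higher frequencies we use a standard argument for absorption semigroups [17]. If ${\rm Re}\,z>0$, then $|(H+z)^{-1}\varphi|\le H^{-1}|\varphi|$ and $\int kH^{-1}|\varphi|=\|\varphi\|_1$. So $k(H+z)^{-1}$ has norm at most one on $L^1$. The identity

$$(H+z)^{-1}=(A+z)^{-1}\big[1-k(H+z)^{-1}\big]$$

gives $\|(H+z)^{-1}\|\le2\|(A+z)^{-1}\|\le C/|z|$, because the stable semigroup is bounded and analytic on $L^1$. Such a resolvent bound on the right half-plane implies $\|He^{-vH}\|\le C/v$ [18]. Therefore

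$$f_*(v)=\int He^{-vH}(kP)\,d\sigma\le\frac Cv\,R(v/2)\le\frac{C\varepsilon}{v^2}.$$

Choose continuity points $0<v_1<v_2$ of $f_\rho$ with $f_\rho(v_1)>f_\rho(v_2)$. On $[v_1,v_2]$, the function $f_*/\varepsilon$ is bounded above and has mass at least $c$. For $|\omega|\ge\omega_0$, the part of this interval where $1-\cos\omega v<\delta$ has length at most $C\sqrt\delta$. Taking $\delta$ small gives

$${\rm Re}(1-\hat f_*)=\int_0^\infty(1-\cos\omega v)f_*\,dv\ge c\,\varepsilon.$$

Since ${\rm Re}(1-\hat f)\ge0$, the second form of Eq. (C3) completes the proof of Eq. (D5).

### Four-point function

Set $1-\hat p=Q\varepsilon$. Equations (C3) and (D1) give

$$\varepsilon^2\Sigma\ \longrightarrow\ \frac{1-|\hat f|^2}{|i\omega\hat f_\rho+Q(1-\hat f)|^2}. \tag{D6}$$

Consider the variances of the four terms of Eq. (C5) at wave vector $\mathbf q$, multiplied by $M$. By Eq. (D5) and Parseval's identity, the second is at most $C\varepsilon^{-2}\int R^2=O(1/\varepsilon)$, since $R\le1$. The third is at most $CQ^2\int S^2=O(1)$. The fourth is at most one. The first equals

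$$\hat p^2S(s)^2\int\frac{d\omega}{2\pi}\,\frac{4\sin^2(\omega s/2)}{\omega^2}\,\Sigma(\mathbf q,\omega).$$

The cross terms are $o(\varepsilon^{-2})$ by the Cauchy–Schwarz inequality. Dominated convergence now yields Eq. (9).

The error bounds are independent of $s$. The first term is at most $CsS(s)^2/\varepsilon^2$, which controls small and large $s$, so the convergence is uniform. Finally, Eqs. (C4) and (D1) give the formula for $F$ in Eq. (10).

### Gaussian kicks

For $\mu=2$, $\rho$ is uniform. With $\Omega=\sqrt{i\omega/\alpha}$ and $\vartheta_j=(j+\tfrac12)\pi/\bar\sigma$, the ingredients of Eq. (9) are

$$\hat f_\rho=\frac{\tanh\Omega\bar\sigma}{\Omega\bar\sigma},\qquad 1-\hat f=\int_{-\bar\sigma}^{\bar\sigma}y(\sigma)\Big[1-\frac{\cosh\Omega\sigma}{\cosh\Omega\bar\sigma}\Big]d\sigma,$$

$$S(s)=\sum_{j\ge0}\frac{2(-1)^j}{\bar\sigma\vartheta_j}\,e^{-\alpha\vartheta_j^2s}\int_{-\bar\sigma}^{\bar\sigma}y(\sigma)\cos(\vartheta_j\sigma)\,d\sigma.$$

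Reference [3] uses $\sigma_c=1$, $y\propto e^{|\sigma|}$ on $[-1,1]$ and $\alpha=0.110$, for which $\bar\sigma=0.749$. Then $\bar\ell'(\bar\sigma)=\bar\sigma(e^{\bar\sigma}-1)/[\alpha(e-1)]\simeq4.4$, and $\varepsilon\simeq5.9\,T$.

At $Q=0$, the spectrum (D6) decays as $1/|\omega|$. The same $1/f$ behavior is known for the edge of a Brownian swarm whose outermost particle is removed or reset [19]. Here the Arrhenius factor amplifies it into fluctuations of the relaxation rate.

## References

[1] L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[2] R. N. Chacko, F. P. Landes, G. Biroli, O. Dauchot, A. J. Liu and D. R. Reichman, Phys. Rev. Lett. **127**, 048002 (2021).

[3] M. Ozawa and G. Biroli, Phys. Rev. Lett. **130**, 138201 (2023); arXiv:2209.08861.

[4] A. Tahaei, G. Biroli, M. Ozawa, M. Popović and M. Wyart, Phys. Rev. X **13**, 031034 (2023).

[5] T. W. J. de Geus, A. Rosso and M. Wyart, arXiv:2401.09830.

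[6] G. Rodriguez-Lopez and E. E. Ferrero, arXiv:2602.22198.

[7] N. Oyama, Y. Hara, T. Kawasaki and K. Kim, arXiv:2604.03573.

[8] M. Pica Ciamarra, J. C. Dyre, E. Lerner and M. Wyart, arXiv:2603.05209.

[9] P. Hébraud and F. Lequeux, Phys. Rev. Lett. **81**, 2934 (1998); L. Bocquet, A. Colin and A. Ajdari, Phys. Rev. Lett. **103**, 036001 (2009).

[10] J. W. Baron and G. Biroli, arXiv:2312.03627.

[11] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020); I. Di Terlizzi and M. Baiesi, J. Phys. A **52**, 02LT03 (2019).

[12] L. Berthier *et al.*, Science **310**, 1797 (2005).

[13] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[14] J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).

[15] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, 1992).

[16] R. K. Getoor, Trans. Amer. Math. Soc. **101**, 75 (1961); R. M. Blumenthal, R. K. Getoor and D. B. Ray, Trans. Amer. Math. Soc. **99**, 540 (1961).

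[17] T. Kato, in *Aspects of Positivity in Functional Analysis* (North-Holland, 1986); W. Arendt and C. J. K. Batty, Math. Ann. **295**, 427 (1993).

[18] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Theorem II.4.6.

[19] M. Siboni, P. Sasorov and B. Meerson, arXiv:2106.11619; O. Vilk, M. Assaf and B. Meerson, arXiv:2205.10273.
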